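# A master equation for the Jaynes-Cummings model with cavity losses with optimal error at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a Lindblad equation for the Jaynes-Cummings model with cavity losses and prove that its solutions stay within $O(\lambda^2)$ of the exact reduced dynamics at all times, $\lambda$ being the cavity-reservoir coupling. No quantum dynamical semigroup achieves a better order. The proof covers zero and positive temperature, keeps the counter-rotating terms of the reservoir coupling, and uses no photon-number cutoff. It is uniform from damping comparable with the Rabi frequency to strong coupling. We also bound the errors of the phenomenological and dressed-state master equations, and discuss cases in which each of them fails.

## I. Introduction

The Jaynes-Cummings (JC) model [1] describes a two-level atom exchanging quanta with one cavity mode, and much of cavity quantum electrodynamics rests on it [2]. Photon leakage is usually included by adding the dissipator of the empty cavity. At zero temperature this gives

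$$\dot\rho=-i[H_{JC},\rho]+\gamma D[a]\rho,\qquad D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.\tag{1}$$

Scala, Militello, Messina, Piilo and Maniscalco [3] started instead from a Hamiltonian for atom, cavity and reservoir. The Born, Markov and secular approximations led them to an equation with jumps between dressed states, proposed for Rabi frequencies $2\Omega\gg\gamma$. It differs from Eq. (1) at first order in $\gamma/\Omega$. Later work included detuning [4], or kept nonsecular terms and recovered Eq. (1) for a flat spectrum at zero temperature [5]. These derivations do not bound the distance from the exact dynamics.

Such bounds are known for finite-dimensional systems. Merkli [6] extended Davies' theorem [7] to all times, with error $O(\lambda^2)$ for a fixed system Hamiltonian. Nathan and Rudner [8] derived a nonsecular Lindblad equation with error bounds for bounded couplings. Ikeuchi and Mori [9] obtained a time-uniform error $O(\lambda)$ for equations of this kind. Pei and Chen [10] recently reached $O(\lambda^2)$ with a detailed-balance equation, for a fixed finite-dimensional system and under a mixing hypothesis. In infinite dimensions there are results on return to equilibrium [11] and on the weak-coupling limit for weakly commuting system operators [12].

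None of these covers the model of Ref. [3]. Its coupling operator is unbounded and its Bohr frequencies accumulate. Thermal and counter-rotating processes populate every level, so no finite-dimensional subspace is invariant.

In this paper we prove a time-uniform $O(\lambda^2)$ bound for this model, with no truncation and no mixing hypothesis. To our knowledge it is the first such bound for a non-quadratic, infinite-dimensional system with unbounded coupling. The new ingredients are time-uniform photon-number estimates for the exact dynamics and a relaxation estimate uniform in $\Omega$.

Section II fixes the model. Section III contains the derivation and the main theorem. In Sec. IV we compare the new equation with the two older ones, and Sec. V concludes. Two lemmas are proved in the Appendices.

## II. The Jaynes-Cummings model and the existing descriptions of losses

With $\hbar=1$, the resonant JC Hamiltonian is

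$$H_{JC}=\omega_0(N-\tfrac12)+\Omega(a\sigma_++a^\dagger\sigma_-),\qquad N=a^\dagger a+\sigma_+\sigma_- .$$

Its eigenstates are $|E_0\rangle=|0,g\rangle$ and $|E_{n,\pm}\rangle=(|n,g\rangle\pm|n-1,e\rangle)/\sqrt2$. The energies are $E_0=-\omega_0/2$ and $E_{n,\pm}=(n-\frac12)\omega_0\pm\Omega\sqrt n$. We write $P_0=|E_0\rangle\langle E_0|$ and $\mathcal L_0=-i[H_{JC},\cdot\,]$.

As in Ref. [3], the total Hamiltonian is

$$H=H_{JC}+H_E+\lambda XB,\qquad X=a+a^\dagger .\tag{2}$$

Here $H_E$ describes a continuum of oscillators at temperature $T\ge0$, and $B$ is linear in their positions. The initial state is the product of $\rho_0$ and the thermal state of the reservoir. We denote the exact reduced state by $\rho(t)$ and define

$$C(t)=\langle B(t)B\rangle,\qquad \Gamma(\omega)=\int_0^\infty C(t)e^{i\omega t}dt,\qquad S(\omega)=2\,\mathrm{Re}\,\Gamma(\omega).$$

The photon loss rate is $\gamma=\lambda^2S(\omega_0)$. We fix $\kappa>0$ and $\Omega_m<\omega_0$, and make two assumptions.

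**(A1)** $S=|\hat h|^2$, where $\hat h(\omega)=\int h(s)e^{-i\omega s}ds$, $h\in L^2$, and $\int(1+|s|)|h(s)|ds<\infty$.

**(A2)** $S>0$ on $[\omega_0-\Omega_m,\omega_0+\Omega_m]$.

By (A1), $C(r)=\int h(s)^*h(s-r)ds$ and $\int(1+|r|)|C(r)|dr<\infty$. By (A2) and the Kubo-Martin-Schwinger (KMS) condition, $\Delta=S(\omega_0)-S(-\omega_0)>0$. Examples are the spectral densities $\omega^3e^{-\omega^2/\omega_c^2}$ at any temperature and $\omega e^{-\omega^2/\omega_c^2}$ at $T>0$. The spectrum need not be flat on the scale $\Omega$.

Below, $K$ and $c$ are positive constants that may change from line to line. They depend only on $\omega_0$, $\Omega_m$, $\kappa$, the reservoir and the order of the moments involved.

Let $\alpha$ label the ordered pairs $(i,f)$ of eigenstates connected by $X$. Put $A_\alpha=|f\rangle\langle f|X|i\rangle\langle i|$ and $\omega_\alpha=E_i-E_f$, so that

$$X(s)=e^{iH_{JC}s}Xe^{-iH_{JC}s}=\sum_\alpha A_\alpha e^{-i\omega_\alpha s}.$$

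The phenomenological equation and the secular equation of Ref. [3] have generators $\mathcal L_{\rm ph}=\mathcal L_0+\lambda^2\mathcal D_{\rm ph}$ and $\mathcal L_{\rm sec}=\mathcal L_0+\lambda^2\mathcal D_{\rm sec}$, with

$$\mathcal D_{\rm ph}=-i\delta[a^\dagger a,\cdot\,]+S(\omega_0)D[a]+S(-\omega_0)D[a^\dagger],$$

$$\mathcal D_{\rm sec}=\sum_\alpha\Big(-i\,\mathrm{Im}\,\Gamma(\omega_\alpha)[A_\alpha^\dagger A_\alpha,\cdot\,]+S(\omega_\alpha)D[A_\alpha]\Big),$$

and $\delta=\mathrm{Im}[\Gamma(\omega_0)+\Gamma(-\omega_0)]$. We keep the Lamb shifts, neglected in Ref. [3], because they have the same order as the rates.

## III. Microscopic derivation of the master equation

### A. The Born-Markov approximation with an unbounded coupling

Let $W=(N+1)^{1/2}$ and $\|Y\|_j=\|W^jYW^j\|_{\rm tr}$. For a state, $\|\rho\|_j=\langle(N+1)^j\rangle$.

We call an operator $O(W^m)$ if it changes $N$ by a bounded amount and its product with $W^{-m}$ is uniformly bounded. Multiplication by it, on either side, is bounded from $\|\cdot\|_{j+m}$ to $\|\cdot\|_j$. Its commutator with $W^{2j}$ is $O(W^{m+2j-2})$. In particular $X(s)=O(W)$ uniformly in $s$.

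The reservoir is Gaussian and enters only through $C(t)$. We may therefore represent it as a Bose field with frequencies on the whole real line, initially in its vacuum [13]. Then $B=b+b^\dagger$ and $[b(t),b^\dagger]=C(t)$, where $b(t)$ evolves under $H_E$.

The interaction is bounded relative to the total number of quanta and changes it by at most two. The Dyson series and Gronwall's inequality then show that $U(t)=e^{-iHt}$ preserves the domains of all powers of this number. Thus the norms below are finite on bounded time intervals. By convexity and density it suffices to take $\rho_0=|\psi\rangle\langle\psi|$ with all moments finite. We put $\mu=\|\rho_0\|_5$.

Let $\Psi(t)=U(t)(\psi\otimes{\rm vac})$. A *history* is a vector

$$\phi(t)=U(t-s_k)Q_k\cdots U(s_2-s_1)Q_1\Psi(s_1),\qquad 0\le s_1\le\dots\le s_k\le t,$$

with $k\ge0$ and $Q_i\in\{a,a^\dagger,B,\sigma_\pm\}$. Its weight $w$ is the sum of $1$ for each $a$, $a^\dagger$ or $B$, and $\frac12$ for each $\sigma_\pm$. We write $\phi^{Q,s}$ for $\phi$ with an extra insertion of $Q$ at time $s$, and $\phi^{(i)}$ for $\phi$ with $Q_i$ removed.

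The $s$-derivative of $U(t-s)b(t-s)U(s)$ is $-i\lambda C(t-s)U(t-s)XU(s)$. Moving $b$ through to the vacuum therefore gives the pull-through formula

$$b\phi(t)=-i\lambda\int_0^tC(t-s)\phi^{X,s}(t)\,ds+\sum_{i:\,Q_i=B}C(t-s_i)\phi^{(i)}(t).\tag{3}$$

Gaussian identities of this kind also underlie Ref. [8], where boundedness of $X$ controls the resulting terms. Here we use the following estimate, proved in Appendix A.

**Lemma 1.** *For $\lambda$ small enough and $0\le\Omega\le\Omega_m$, every history satisfies $\|W^j\phi(t)\|^2\le K\mu$ at all times, for all integers $j\ge0$ with $j+w\le5$.*

For two histories, after their last insertions, $Y={\rm tr}_E|\phi\rangle\langle\chi|$ obeys

$$\dot Y=\mathcal L_0Y-i\lambda\big[X,{\rm tr}_E\big(|b\phi\rangle\langle\chi|+|\phi\rangle\langle b\chi|\big)\big].\tag{4}$$

We have $\|{\rm tr}_E|\phi\rangle\langle\chi|\|_j\le\|W^j\phi\|\|W^j\chi\|$. In the absence of $B$ insertions, Eq. (3) supplies a factor $\lambda$ at the cost of one unit of weight. Taking $\phi=\chi=\Psi$ gives

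$$\|\rho\|_5\le K\mu,\qquad\|\dot\rho-\mathcal L_0\rho\|_3\le K\lambda^2\mu,\tag{5}$$

and the exact equation

$$\dot\rho=\mathcal L_0\rho+\lambda^2\Big(\int_0^tC(r)[Y_r(t),X]\,dr+{\rm h.c.}\Big),\qquad Y_r(t)={\rm tr}_E|\Psi^{X,t-r}(t)\rangle\langle\Psi(t)|.$$

Now apply Eq. (4) to $\phi=\Psi^{X,t-r}$ and $\chi=\Psi$ on the interval $[t-r,t]$. Its last term is $O(\lambda^2\mu)$ in $\|\cdot\|_2$, so

$$Y_r(t)=X(-r)e^{r\mathcal L_0}\rho(t-r)+O(\lambda^2\mu r)=X(-r)\rho(t)+O(\lambda^2\mu r)$$

in that norm. The second step uses Eq. (5). With $\mathcal F(s,s')Y=[X(s')Y,X(s)]$ we obtain

$$\|\dot\rho-\mathcal L_0\rho-\lambda^2\mathcal R_t\rho\|_1\le K\lambda^4\mu,\qquad\mathcal R_t=\int_0^tC(r)\mathcal F(0,-r)\,dr+{\rm h.c.}\tag{6}$$

The conjugate terms are defined on Hermitian arguments and extended linearly. The Redfield dissipator is $\mathcal R=\mathcal R_\infty$.

### B. Reduction to the Lindblad form

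For a superoperator $\mathcal A$, let $\mathcal A^u=e^{-u\mathcal L_0}\mathcal Ae^{u\mathcal L_0}$. This replaces each $X(s)$ by $X(s+u)$, and

$$\mathcal A-\mathcal A^u=\Big[\mathcal L_0,\int_0^u\mathcal A^vdv\Big].\tag{7}$$

By (A1), $\mathcal R=\iint_{s>s'}h(s)^*h(s')\mathcal F(0,s'-s)\,ds\,ds'+{\rm h.c.}$ Following Nathan and Rudner [8], we shift each term by $s$. This produces

$$\mathcal U=\iint_{s>s'}h(s)^*h(s')\mathcal F(s,s')\,ds\,ds'+{\rm h.c.}=-i[\Lambda,\cdot\,]+D[L],$$

where

$$L=\int h(s)X(s)\,ds,\qquad\Lambda=\frac1{2i}\iint{\rm sgn}(s-s')\,h(s)^*h(s')X(s)X(s')\,ds\,ds'.$$

The dissipator $\mathcal U$ contains terms in $a^2$ and $a^{\dagger2}$ as large as the damping terms. We remove them by a second shift, setting $\mathcal D=\frac12(\mathcal U^\theta+\mathcal U^{-\theta})$ with $\theta=\pi/4\omega_0$. The master equation, with generator $\mathcal L=\mathcal L_0+\lambda^2\mathcal D$, is

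$$\boxed{\;\dot\rho=-i[H_{JC}+\lambda^2\bar\Lambda,\rho]+\lambda^2D[L_1]\rho+\lambda^2D[L_2]\rho\;}\tag{8}$$

with $\bar\Lambda=\frac12[\Lambda(\theta)+\Lambda(-\theta)]$ and

$$L_1=\sum_\alpha\hat h(\omega_\alpha)\cos[\theta(\omega_\alpha-\omega_0)]A_\alpha,\qquad L_2=\sum_\alpha\hat h(\omega_\alpha)\sin[\theta(\omega_\alpha-\omega_0)]A_\alpha .$$

Here $\Lambda(u)=e^{iH_{JC}u}\Lambda e^{-iH_{JC}u}$, and we used $e^{\pm i\omega_0\theta}L(\pm\theta)=L_1\mp iL_2$. By Eq. (7) and (A1),

$$\mathcal R-\mathcal D=[\mathcal L_0,\mathcal G],\qquad\|\mathcal GY\|_j\le K\|Y\|_{j+2},\tag{9}$$

and $\mathcal GY$ is traceless.

Since $i[H_{JC},a]=-i\omega_0a-i\Omega\sigma_-$, the operator $X(s)$ differs from $X_0(s)=ae^{-i\omega_0s}+a^\dagger e^{i\omega_0s}$ by at most $2\Omega|s|$ in norm. Together with $\cos2\omega_0\theta=0$, this gives

$$L_1=\hat h(\omega_0)a+O(\Omega),\qquad L_2=-\hat h(-\omega_0)a^\dagger+O(\Omega),\qquad\bar\Lambda=\delta a^\dagger a+{\rm const}+O(\Omega W).$$

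In particular,

$$\|(\mathcal D-\mathcal D_{\rm ph})Y\|_j\le K\Omega\|Y\|_{j+1}.\tag{10}$$

The adjoint of $D[L]$ sends $F$ to $\frac12(L^\dagger[F,L]+[L^\dagger,F]L)$. For $j\ge1$ we therefore find

$$\mathcal D^*(W^{2j})=-j\Delta W^{2j}+O(W^{2j-1})\le-cW^{2j}+K.\tag{11}$$

The same inequality holds for $\mathcal D_{\rm ph}$, and for time averages of $\mathcal D^u$, because $N$ commutes with $H_{JC}$. Hence the corresponding semigroups keep every moment bounded uniformly in time.

Appendix B constructs these semigroups and proves the following estimate.

**Lemma 2.** *For $\lambda$ small enough and $\kappa\lambda^2\le\Omega\le\Omega_m$, every traceless $Y$ satisfies $\|e^{t\mathcal L}Y\|_1\le Ke^{-c\lambda^2t}\|Y\|_1$.*

### C. Accuracy at all times

**Theorem 1.** *Assume (A1) and (A2). There are $\lambda_0,K,c>0$ such that, for $0<\lambda\le\lambda_0$, $\kappa\lambda^2\le\Omega\le\Omega_m$ and every $\rho_0$,*

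$$\sup_{t\ge0}\big\|\rho(t)-e^{t\mathcal L}\rho_0\big\|_{\rm tr}\le K\lambda^2\,{\rm tr}\big[\rho_0(N+1)^5\big].\tag{12}$$

*No semigroup of completely positive trace-preserving maps satisfies Eq. (12) with $c$ in place of $K$.*

To prove this we use a change of variables, in the spirit of Refs. [8–10]. Suppose that $\mathcal A-\mathcal D=[\mathcal L_0,\mathcal G]+\mathcal E$. For any curve $Y(t)$, differentiating $Y+\lambda^2\mathcal GY$ gives

$$Y(t)-e^{t\mathcal L}Y(0)=\lambda^2e^{t\mathcal L}\mathcal GY(0)-\lambda^2\mathcal GY(t)+\int_0^te^{(t-s)\mathcal L}R(s)\,ds,\tag{13}$$

where

$$R=(\dot Y-\mathcal L_0Y-\lambda^2\mathcal AY)+\lambda^2\mathcal EY+\lambda^2\mathcal G(\dot Y-\mathcal L_0Y)-\lambda^4\mathcal D\mathcal GY .$$

Take $Y=\rho$, $\mathcal A=\mathcal R$ and $\mathcal E=0$. Then $R$ is traceless, and Eqs. (5), (6) and (9) give

$$\|R(s)\|_1\le K\mu\Big(\lambda^4+\lambda^2\int_s^\infty|C(r)|\,dr\Big).$$

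By Lemma 2, the integral in Eq. (13) is at most $K\lambda^2\mu$. So are the two boundary terms, and Eq. (12) follows.

For the converse, let $\mathcal T_t$ be the exact reduced map. Suppose that a semigroup approximates it with error at most $\varepsilon\|\rho_0\|_5$. Contractivity and Eq. (5) then give

$$\|\mathcal T_{2t}P_0-\mathcal T_t\mathcal T_tP_0\|_{\rm tr}\le K\varepsilon .$$

At fixed $t$, Eq. (6) shows that the ground-state population of $\mathcal T_tP_0$ is $1-\lambda^2q(t)+O(\lambda^4)$, where

$$q(t)=2\,{\rm Re}\int_0^t(t-r)C(r)e^{-i\omega_0r}\cos(\Omega r)\,dr .$$

Since $\mathcal T_tP_0=P_0+O(\lambda^2)$, the population of $\mathcal T_t\mathcal T_tP_0$ is $1-2\lambda^2q(t)+O(\lambda^4)$. For small $t$ we have $q(t)=C(0)t^2+o(t^2)$, uniformly in $\Omega$. Hence $q(2t)-2q(t)\ge c$ at some fixed $t$, which forces $\varepsilon\ge c\lambda^2$. ∎

## IV. Comparison between the three master equations

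### A. Validity of the phenomenological and secular equations

The spacing $2\Omega$ used in Ref. [3] is not the smallest difference of Bohr frequencies. That the dressed-state approximation worsens with photon number was noted by Gea-Banacloche [14]. We use instead

$$\nu=\inf_{\alpha\ne\beta}(1+n_{\alpha\beta})^3|\omega_\alpha-\omega_\beta|,$$

where $n_{\alpha\beta}$ is the largest excitation number in the two transitions. The two lowest transitions give $\nu\le16\Omega$.

Moreover, $\nu>0$ for almost every $\Omega$. Indeed, the frequencies are $\pm(\omega_0+\Omega x)$ with $x=\pm\sqrt n\pm\sqrt{n-1}$. Two of them with the same overall sign differ by at least $c\Omega n_{\alpha\beta}^{-3/2}$. For opposite signs, $|2\omega_0+\Omega(x+x')|<\epsilon\le\omega_0$ requires $|x+x'|>1$, so it holds on a set of $\Omega$ of measure at most $2\epsilon$. There are $O(n)$ pairs with $n_{\alpha\beta}=n$, and $\sum_nn(1+n)^{-3}$ converges. Hence the set where $\nu=0$ has measure zero.

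**Theorem 2.** *Under the hypotheses of Theorem 1,*

$$\sup_{t\ge0}\|\rho(t)-e^{t\mathcal L_{\rm ph}}\rho_0\|_{\rm tr}\le K\Omega\,\|\rho_0\|_5,\tag{14}$$

*and, if $\nu>0$,*

$$\sup_{t\ge0}\|\rho(t)-e^{t\mathcal L_{\rm sec}}\rho_0\|_{\rm tr}\le K\frac{\lambda^2}{\nu}\,\|\rho_0\|_{16}.\tag{15}$$

By Theorem 1 it suffices to compare each solution with $e^{t\mathcal L}\rho_0$. For Eq. (14), use Eq. (13) with $Y=e^{t\mathcal L_{\rm ph}}\rho_0$, $\mathcal A=\mathcal D_{\rm ph}$ and $\mathcal G=0$. Equations (10) and (11) give $\|R\|_1\le K\lambda^2\Omega\|\rho_0\|_2$. Lemma 2 and $\kappa\lambda^2\le\Omega$ conclude the argument.

For Eq. (15), expand

$$\mathcal DY=\sum_{\alpha,\beta}c_{\alpha\beta}[A_\alpha Y,A_\beta^\dagger]+{\rm h.c.},\qquad|c_{\alpha\beta}|\le K,\qquad c_{\alpha\alpha}=\Gamma(\omega_\alpha).$$

The terms with $\alpha=\beta$ form $\mathcal D_{\rm sec}$. For $\nu>0$ this is the time average of $\mathcal D$, so it obeys Eq. (11).

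The term $(\alpha,\beta)$ is an eigenvector of $[\mathcal L_0,\cdot\,]$ with eigenvalue $i(\omega_\alpha-\omega_\beta)$. Dividing the off-diagonal terms by these eigenvalues gives $\mathcal D_{\rm sec}-\mathcal D=[\mathcal L_0,\mathcal G]$. Before division, a term with $n_{\alpha\beta}=n$ has norm at most $K(1+n)^{1-p/2}$ from $\|\cdot\|_{j+p}$ to $\|\cdot\|_j$, for $p\ge2$. Taking $p=13$,

$$\|\mathcal GY\|_j\le\frac K\nu\sum_n(1+n)^{5-13/2}\|Y\|_{j+13}\le\frac K\nu\|Y\|_{j+13}.$$

With $Y=e^{t\mathcal L_{\rm sec}}\rho_0$ we find $\|R\|_1\le K\lambda^4\nu^{-1}\|\rho_0\|_{16}$. Equation (13) and Lemma 2 give the claim. ∎

### B. Two cases in which the predictions differ

#### 1. Rabi oscillations from the excited atom

Reference [3] compares the two older equations through the population $P_{0,g}(t)$ reached from $|0,e\rangle$. The phenomenological equation predicts oscillations of size $\gamma/\Omega$, which are absent from the secular one. We can now decide between them.

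For any of the dissipators $\mathcal A$ above, Duhamel's formula applied twice gives

$$P_{0,g}(t)=\lambda^2\int_0^t{\rm tr}\big[P_0\,\mathcal Ae^{s\mathcal L_0}\rho_0\big]ds+O(\lambda^4t^2).$$

The integrand is $S(\omega_0)\sin^2\Omega s$ for $\mathcal D_{\rm ph}$. By Eq. (10) it is the same for $\mathcal D$, up to $O(\Omega)$. For $\mathcal D_{\rm sec}$ it is

$$\tfrac14[S(\omega_0+\Omega)+S(\omega_0-\Omega)]=\tfrac12S(\omega_0)+O(\Omega).$$

At $t=\pi/4\Omega$, Theorem 1 therefore yields

$$P_{0,g}^{\rm exact}\simeq P_{0,g}^{\rm ph}\simeq\frac{(\pi-2)\gamma}{8\Omega},\qquad P_{0,g}^{\rm sec}\simeq\frac{\pi\gamma}{8\Omega},$$

with errors $O(\lambda^2+\lambda^4/\Omega^2)$, at any temperature.

Suppose that $\gamma\ll\Omega$, and that $\Omega$ is small compared with $\omega_0$ and with the inverse memory time of the reservoir. The errors are then negligible, and the oscillations belong to the exact dynamics. The secular equation misses them by $\gamma/4\Omega$, overestimating the loss at this time by the factor $\pi/(\pi-2)$. This makes quantitative the conclusion reached for flat spectra in Ref. [5].

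#### 2. Approach to the thermal state

For $T>0$, let $\varrho_0\propto e^{-\omega_0N/k_BT}$ and $\varrho_\Omega\propto e^{-H_{JC}/k_BT}$. As observed in Ref. [3], these are stationary for $\mathcal L_{\rm ph}$ and $\mathcal L_{\rm sec}$ respectively.

Start the exact dynamics from $\varrho_0$. Theorem 1, Lemma 2 and the proof of Eq. (15) give

$$\limsup_{t\to\infty}\|\rho(t)-\varrho_\Omega\|_{\rm tr}\le K\lambda^2/\nu .$$

The states $|E_{1,\pm}\rangle$ are equally populated in $\varrho_0$, while in $\varrho_\Omega$ their populations differ by at least $c\Omega$. For almost every $\Omega$, the phenomenological error therefore remains at least $c\Omega$ as $\lambda\to0$. The order in Eq. (14) cannot be improved.

## V. Discussion and concluding remarks

Equation (8) contains both older descriptions. Setting $\Omega=0$ in its dissipator gives the phenomenological one, and for $\nu>0$ its time average gives the secular one. It also avoids the error of each, of order $\Omega$ for the first and at least of order $\gamma/\Omega$ for the second. When $\Omega$ is of order $\lambda$, for instance, the bound (14) and the secular error are both of order $\lambda$, while Eq. (8) is accurate to order $\lambda^2$. Equation (15) also proves the equation of Ref. [3], with its Lamb shift, at all times and for almost every $\Omega\le\Omega_m$.

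The constants are not explicit, because Lemma 2 uses compactness, and the moment exponents have not been optimized. The limit $\Omega/\gamma\to0$ and the Ohmic reservoir at zero temperature are not covered. Unlike the equation of Ref. [10], Eq. (8) is not constructed to satisfy detailed balance exactly.

## Appendix A: Proof of Lemma 1

Fix $t_1$. For $d=0,\frac12,\dots,5$, let $m_d$ be the supremum of $\|W^j\phi(t)\|$ over $t\le t_1$ and $j+w\le d$. Then $m_0=1$, and we put $m_d=0$ for $d<0$. Set $\eta=m_d(m_{d-1/2}+\lambda m_d)$. We show that

$$m_d^2\le K(\|W^d\psi\|^2+\eta),\tag{A1}$$

with $K$ independent of $t_1$. For small $\lambda$ this gives $m_d\le K(\|W^d\psi\|+m_{d-1/2})$, and the lemma follows by induction.

A history has at most $2d$ insertions. It is therefore enough to control one insertion and the evolution between two insertions.

*Insertions.* The norms $\|W^ja\phi\|$ and $\|W^ja^\dagger\phi\|$ are at most $K\|W^{j+1}\phi\|$, and $\|W^j\sigma_\pm\phi\|\le K\|W^j\phi\|$. These steps remove an insertion without increasing $j+w$. If $B\phi$ satisfies $j+w\le d$, Eq. (3) gives

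$$\|W^jB\phi\|\le2\|W^jb\phi\|+C(0)^{1/2}\|W^j\phi\|\le K(\lambda m_d+m_{d-1}).$$

The square of the right side is at most $K\eta$.

*Evolution.* Let $s_*$ be the last insertion time, or $0$ if there is none. Put $y(t)=\|W^j\phi(t)\|^2$. We claim that $y(t)\le y(s_*)+K\eta$ for $t\ge s_*$.

For $j=0$, $y$ is constant. For $j\ge1$, since $H_{JC}$ commutes with $N$,

$$\dot y=2\lambda\,{\rm Re}\langle\phi,Pb\phi\rangle,\qquad P=i[X,W^{2j}]=ijW^{2j-2}(a-a^\dagger)+O(W^{2j-3}).$$

Note that $|\langle\phi,P\chi\rangle|\le Km_d\|W^{j-1}\chi\|$.

Insert Eq. (3) for $b\phi$. The sum over $i$ and the part $s<s_*$ of the integral contribute at most

$$\zeta(t)=K\lambda m_dm_{d-1/2}\sum_i|C(t-s_i)|+K\lambda^2m_d^2\int_{t-s_*}^\infty|C(r)|\,dr.$$

The integral of $\zeta$ over $t\ge s_*$ is at most $K\eta$.

For $s\ge s_*$, the identity $i[H,a]=-i\omega_0a-i\Omega\sigma_--i\lambda B$ gives

$$\phi^{a,s}(t)=e^{i\omega_0(t-s)}a\phi(t)+i\int_s^te^{i\omega_0(u-s)}\big[\Omega\phi^{\sigma_-,u}(t)+\lambda\phi^{B,u}(t)\big]du,$$

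and there is an analogous formula for $a^\dagger$. Because $\sigma_\pm$ has weight $\frac12$,

$$\big\|W^{j-1}\big(\phi^{X,s}(t)-X_0(s-t)\phi(t)\big)\big\|\le2(t-s)(\Omega m_{d-1/2}+\lambda m_d).$$

Replacing $\phi^{X,s}$ by $X_0(s-t)\phi$ thus changes $\dot y$ by $O(\lambda^2\eta)$. Extending the integral over $t-s$ to infinity costs another $O(\zeta)$. Hence

$$\dot y=2j\lambda^2\,{\rm Re}\big\langle\phi,W^{2j-2}(a-a^\dagger)[\Gamma(\omega_0)a+\Gamma(-\omega_0)a^\dagger]\phi\big\rangle+O(\lambda^2\eta+\zeta).$$

Let $Z=W^{2j-2}a^2$ and $z=2j[\Gamma(\omega_0)-\Gamma(-\omega_0)^*]$. Up to operators $O(W^{2j-1})$, whose expectations are $O(\eta)$, the last equation reads

$$\dot y=-j\Delta\lambda^2y+\lambda^2\,{\rm Re}\big(z\langle\phi,Z\phi\rangle\big)+O(\lambda^2\eta+\zeta).$$

The second term oscillates. Indeed, $[H_{JC},Z]=-2\omega_0Z+O(W^{2j-1})$ and $[X,Z]=O(W^{2j-1})$, while $\|W^{j-1}B\phi\|\le m_d$. Therefore

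$$\frac d{dt}\langle\phi,Z\phi\rangle=-2i\omega_0\langle\phi,Z\phi\rangle+O(\eta).$$

The function $\tilde y=y+\lambda^2\,{\rm Re}\big(z\langle\phi,Z\phi\rangle/2i\omega_0\big)$ differs from $y$ by $O(\eta)$ and satisfies

$$\dot{\tilde y}\le-j\Delta\lambda^2\tilde y+K(\lambda^2\eta+\zeta).$$

Integration proves the claim. Alternating the two steps back to $t=0$ gives Eq. (A1). ∎

## Appendix B: The semigroup and its relaxation

*Construction.* We use the standard Lyapunov argument (compare Ref. [15]). Let $\Pi_n$ project on $N\le n$, and let $\mathcal P_nY=\Pi_nY\Pi_n$. Compress the jump operators and the Lamb shift with $\Pi_n$.

The resulting bounded dissipators satisfy $\mathcal D_n^*(W^{2j})\le KW^{2j}$ uniformly in $n$. They differ from $\mathcal D$ by $O(n^{-1/2})$ as maps from $\|\cdot\|_{j+3}$ to $\|\cdot\|_j$. By Duhamel's formula, their semigroups converge to a completely positive trace-preserving semigroup that preserves finite moments. Variation of constants holds in the limit. The same applies to $\mathcal D_{\rm ph}$ and to time averages of $\mathcal D$.

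Write $\Phi_\tau=e^{\tau\mathcal L/\lambda^2}$. For $\rho\ge0$, Eq. (11) gives

$$\|\Phi_\tau\rho\|_j\le e^{-c\tau}\|\rho\|_j+K\,{\rm tr}\rho.\tag{B1}$$

Complete positivity gives

$$\|\Phi_\tau(|u\rangle\langle v|)\|_j^2\le\|\Phi_\tau(|u\rangle\langle u|)\|_j\,\|\Phi_\tau(|v\rangle\langle v|)\|_j.\tag{B2}$$

Using the singular value decomposition of $W^jYW^j$, we conclude that $\|\Phi_\tau Y\|_j\le K\|Y\|_j$ for every $Y$.

*Step 1: reduction to finitely many levels.* It suffices to find one $\tau$ at which $\Phi_\tau$ halves the norm $\|\cdot\|_1$ of traceless operators, for all admissible $\Omega$ and small $\lambda$. The use of a weighted norm for infinitely many levels was suggested in Ref. [16].

Let ${\rm tr}\,Y=0$ and $\|Y\|_1=1$. Then $|{\rm tr}\,\mathcal P_nY|\le1/n$, and $Y'=\mathcal P_nY-({\rm tr}\,\mathcal P_nY)P_0$ is traceless. Apply Eqs. (B1) and (B2) to the singular value decomposition, using $\|(1-\Pi_n)u\|^2\le\|Wu\|^2/n$. This gives

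$$\|\Phi_\tau(Y-Y')\|_1\le K(e^{-c\tau}+1/n)^{1/2}.$$

Fix $n$ so that the right side is at most $\frac14$ for all large $\tau$.

The norm $\|\Phi_\tau Y'\|_2$ is bounded by a constant depending on $n$. For every $n'\ge1$ and every operator $M$ we also have

$$\|M\|_1\le(n'+1)\|M\|_0+2n'^{-1/2}\|M\|_2.$$

It therefore remains to make the trace norm of $\Phi_\tau Y'$ arbitrarily small, uniformly, by taking $\tau$ large and $\lambda$ small.

Suppose that this is impossible. By compactness and trace-norm contractivity, there are then $\lambda_k\to0$, $\Omega_k\to\Omega_\infty$ with $\Omega_k\ge\kappa\lambda_k^2$, a traceless $Y=\mathcal P_nY$ and $\epsilon>0$ such that

$$\liminf_k\|\Phi_\tau^{(k)}Y\|_0\ge\epsilon\quad\text{for every }\tau.\tag{B3}$$

*Step 2: averaging.* Let $H_\infty$ and $\mathcal D_\infty$ be the JC Hamiltonian and the dissipator at $\Omega_\infty$. The time average of $\mathcal D_\infty$ under $H_\infty$ is

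$$\mathcal D^\sharp=-i[\Lambda^\sharp,\cdot\,]+\sum_\omega S(\omega)D[A(\omega)].$$

Here $\Lambda^\sharp$ commutes with $H_\infty$, and $A(\omega)$ is the part of $X$ that lowers $H_\infty$ by $\omega$. Let $\Phi^{\sharp k}_\tau$ be the semigroup generated by $-i[H_{JC}(\Omega_k),\cdot\,]+\lambda_k^2\mathcal D^\sharp$, taken at time $\tau/\lambda_k^2$. It obeys Eq. (B1).

Write

$$\mathcal D^\sharp-\mathcal D_k=(\mathcal D^\sharp-\mathcal D_\infty)\mathcal P_{n'}+\mathcal E.$$

The operator $X(s)$ changes by $O(|\Omega_k-\Omega_\infty||s|W^2)$ between the two couplings. Hence $\mathcal E=O(n'^{-1/2}+|\Omega_k-\Omega_\infty|)$ from $\|\cdot\|_3$ to $\|\cdot\|_0$.

The first term has finite rank. In the dressed basis, which does not depend on $\Omega$, it connects only matrix elements with different Bohr frequencies for $H_\infty$. For large $k$, these finitely many differences stay away from zero at $\Omega_k$. The term thus equals $[\mathcal L_0,\mathcal G]$, with $\mathcal G$ of finite rank and bounded uniformly in $k$.

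Apply Eq. (13) with $\mathcal A=\mathcal D^\sharp$, using only trace-norm contractivity. Letting $k\to\infty$ and then $n'\to\infty$ gives

$$\|\Phi_\tau^{(k)}Y-\Phi_\tau^{\sharp k}Y\|_0\to0\quad\text{for each }\tau.\tag{B4}$$

*Step 3: reaching the ground state.* Unravel $\Phi^{\sharp k}$ into quantum jumps. The process does not explode, by Eq. (11). Between jumps each eigenspace of $H_\infty$ is preserved, and the jump $A(\omega)$ lowers the energy by $\omega$. Since $\Omega_\infty<\omega_0$, the lowest level of $H_\infty$ is simple and equals $E_0$.

We claim that a trajectory starting in an eigenspace of bounded energy is in $|E_0\rangle$ at $\tau=1$ with probability bounded below, uniformly in $k$. Only finitely many levels lie below the starting one, and their total jump rates are bounded in the time $\tau$. So it suffices to show that, in any interval of fixed length, the next jump occurs and lowers the energy with probability bounded below.

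This probability is $\int\langle\varphi,R_\downarrow\varphi\rangle d\tau$. Here $\varphi$ is the unnormalized no-jump vector, whose norm is at least $e^{-K\tau}$, and

$$R_\downarrow=\sum_{\omega>0}S(\omega)A(\omega)^\dagger A(\omega).$$

If $\Omega_\infty>0$, an eigenspace contains at most one dressed state for each value of $N$. In a nonzero excited vector, take the component $|E_{n,\pm}\rangle$ with the smallest $n$. The operator $X$ connects it to $|E_{n-1,\pm}\rangle$, or to $|E_0\rangle$ if $n=1$, and no other component reaches that state. The frequency is $\omega_0\pm\Omega_\infty(\sqrt n-\sqrt{n-1})$, where $S>0$ by assumption. Thus $R_\downarrow$ is positive definite on every excited eigenspace.

If $\Omega_\infty=0$, then $R_\downarrow=S(\omega_0)a^\dagger a$, which is positive definite for $N\ge2$. For $N=1$, the amplitudes $x$ of $|1,g\rangle$ and $y$ of $|0,e\rangle$ obey, up to a common phase,

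$$x'=-iry-z_1x,\qquad y'=-irx-z_0y,$$

with $r=\Omega_k/\lambda_k^2\ge\kappa$ and fixed constants $z_0,z_1$. Since $(y^*x)'=ir(|x|^2-|y|^2)+O(1)$, the integral $\int|x|^2d\tau$ is bounded below for large $r$. For bounded $r$ the same follows by compactness, because $x\equiv0$ forces $y\equiv0$. This proves the claim.

*Step 4: loss of memory.* Sample two independent trajectories at integer $\tau$, each started in an eigenspace of $H_\infty$. By Eq. (B1), the sum of their values of $\langle W^2\rangle$ has a geometric drift toward a bounded set. From that set, Step 3 brings both to $|E_0\rangle$ in one step with probability bounded below.

By the drift and minorization criterion [17], the probability that they have not met in $|E_0\rangle$ by time $\tau$ is at most some $\epsilon(\tau)\to0$, uniformly in $k$. Coupling them after the meeting gives

$$\|\Phi_\tau^{\sharp k}(|u\rangle\langle u|-P_0)\|_0\le2\epsilon(\tau)$$

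for a unit eigenvector $u$ of $H_\infty$.

Next let $u$ and $v$ be unit eigenvectors, with $u$ of higher energy. The operator $\Phi_\tau^{\sharp k}(|u\rangle\langle v|)$ is the integral of $J|u\rangle\langle v|J^\dagger$ over jump records, $J$ being the Kraus operator of the record. A record that brings $u$ to the lowest level would bring $v$ below it, and so annihilates $v$. The Cauchy-Schwarz inequality on the remaining records gives

$$\|\Phi_\tau^{\sharp k}(|u\rangle\langle v|)\|_0\le\epsilon(\tau)^{1/2}.$$

By polarization, $Y$ is a finite linear combination of operators of these two types and their adjoints. Hence $\sup_k\|\Phi_\tau^{\sharp k}Y\|_0\to0$ as $\tau\to\infty$. Together with Eq. (B4), this contradicts Eq. (B3) and proves Lemma 2. ∎
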